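\documentclass{amsart}
\usepackage{amssymb}

\title{Cuts, subparking functions, and internal power ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\M{\mathcal{M}}
\def\K{\mathbb{K}}
\def\Hilb{\mathrm{Hilb}\,}
\def\lcm{\mathrm{lcm}}
\def\Act{\mathrm{Act}}

\begin{document}

\begin{abstract}
Backman and Hopkins conjectured that the Hilbert series of the internal power
ideal of any graph can be obtained from the $G$-parking function ideal by
removing one suitably chosen variable from each generator. We disprove this
conjecture. There are simple graphs of arbitrarily high connectivity for which
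every choice of the root and of the variables fails. We also prove the
conjecture under a combinatorial condition, which holds whenever the graph
becomes chordal after deletion of the root. For cones in which every edge is
multiple, this condition is necessary and sufficient. The criterion is obtained
by iterating the decomposition of monomials by maximal subsets, due to
Postnikov and Shapiro.
\end{abstract}

\maketitle

\section{Introduction}

A connected graph $G$ has three standard power ideals. Each of them has a
generator for every cut of $G$, namely a power of the linear form associated
with the cut. For a cut with $D$ edges, the exponent is $D+1$ in the
\emph{external} ideal, $D$ in the \emph{central} ideal, and $D-1$ in the
\emph{internal} ideal. The three quotient algebras have dimensions
$T_G(2,1)$, $T_G(1,1)$, and $T_G(0,1)$, where $T_G$ is the Tutte polynomial,
see~\cite{AP,HR}.

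Postnikov and Shapiro~\cite{PS} replaced the generators of the central ideal by
monomials $m_I$ of the same degrees without changing the Hilbert series. The
standard monomials of the new ideal are the $G$-parking functions.
Desjardins~\cite{Des} did the same for the external ideal by multiplying each
$m_I$ by one variable. For the internal ideal, constructions of this kind were
known only for special graphs, such as complete graphs, see~\cite{HR,BH}.
Backman and Hopkins~\cite[Conjecture~4.30]{BH} proposed a solution for all
graphs, in which each $m_I$ is divided by one variable selected by means of an
ordered spanning tree.

We show that no such solution exists. Our first counterexample consists of five
copies of $K_8$ joined by ten edges. It rules out every method of selecting the
variables, whether or not the method comes from a tree. Slightly larger graphs
rule out all monomial ideals that contain the $m_I$ and are generated in the
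expected degrees.

We then ask when the ideals of Backman and Hopkins do have the right Hilbert
series. These ideals are usually not monotone, so the theorems of~\cite{PS} do
not apply to them. However, the idea behind those theorems does apply. It
sorts monomials according to the largest subset $I$ such that $m_I$ divides
them. By iterating this step, we write the internal Hilbert series as a sum over
$G$-parking functions with integer weights. These weights differ from the
desired ones only in the presence of what we call a conflict. For cones,
conflicts are detected by comparing two numbers of edges at a single vertex.

The paper is organized as follows. In Section~\ref{sec:internal} we recall the
conjecture and formulate Theorems~\ref{th:counter} and~\ref{th:strong}, which
refute it. In Section~\ref{sec:subparking} we formulate the sufficient
condition, Theorem~\ref{th:sufficient}, and the criterion for cones,
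Theorem~\ref{th:cones}. Section~\ref{sec:examples} contains examples, including
a counterexample on seven vertices with multiple edges. The weighted formula
is obtained in Section~\ref{sec:maximal}, and conflicts are studied in
Section~\ref{sec:conflicts}. Sections~\ref{sec:proof-criterion}
and~\ref{sec:proof-counter} complete the proofs. The last of them can be read
directly after Section~\ref{sec:internal}.

\section{Internal power algebras}
\label{sec:internal}

Let $G$ be a connected graph with edge set $E$ on the vertex set
$V=\{0,1,\dots,n\}$. We allow multiple edges but not loops. The vertex $0$ is
the \emph{root}, and $[n]=\{1,\dots,n\}$. Let $a_{ij}$ be the number of edges
between $i$ and $j$, and put $a(i,X)=\sum_{j\in X}a_{ij}$. The subgraph induced
on $X$ is denoted by $G[X]$, and we call $X$ \emph{connected} if $G[X]$ is.
For a nonempty subset $I\subseteq[n]$ and $i\in I$, let
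$$
d_I(i)=a(i,V\setminus I),\qquad D_I=\sum_{i\in I}d_I(i),\qquad
m_I=\prod_{i\in I}x_i^{d_I(i)} .
$$

Fix a field $\K$ of characteristic zero, and let $R=\K[x_1,\dots,x_n]$. The
monomials $m_I$ generate an ideal $\I_G\subset R$. A non-negative integer vector
$c=(c_1,\dots,c_n)$ is a \emph{$G$-parking function} if $x^c\notin\I_G$. Its
\emph{degree} is $|c|=c_1+\cdots+c_n$.

The \emph{internal power ideal} $\J_G^-$ is generated by the polynomials
$$
\Big(\sum_{i\in I}x_i\Big)^{D_I-1},\qquad \emptyset\ne I\subseteq[n].
$$
Let $\B_G^-=R/\J_G^-$. Write $\kappa(A)$ for the number of connected components
of the graph $(V,A)$, so that
\begin{equation}
T_G(x,y)=\sum_{A\subseteq E}(x-1)^{\kappa(A)-1}(y-1)^{|A|-n-1+\kappa(A)} .
\label{eq:tutte}
\end{equation}
We use two known formulas:
\begin{align}
P_G(q):=\sum_{c\ G\text{-parking}}q^{|c|}&=q^{|E|-n}\,T_G(1,q^{-1}),
\label{eq:central}\\
\Hilb\B_G^-&=q^{|E|-n}\,T_G(0,q^{-1}).
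\label{eq:internal}
\end{align}
The first is due to Merino~\cite{Mer}, see also~\cite[Theorem~3.3]{PS}. The
second is due to Holtz and Ron~\cite{HR} and to Ardila and
Postnikov~\cite{AP}.

A \emph{selector} $s$ assigns to each nonempty $I\subseteq[n]$ a vertex
$s(I)\in I$ such that $d_I(s(I))>0$. Let $\I^-_{G,s}$ be the ideal generated by
the monomials $m_I/x_{s(I)}$, and let $\A^-_{G,s}=R/\I^-_{G,s}$.

Backman and Hopkins start with a spanning tree whose edges are ordered so that
they increase along every path from the root. They select the endpoint in $I$ of
the smallest tree edge between $I$ and $V\setminus I$. If we label the vertices
in the order in which the tree reaches them, this endpoint is $\min I$. The
labellings that arise are the \emph{search labellings}, those in which every
vertex $i\geq1$ has a neighbor smaller than $i$. In these terms,
\cite[Conjecture~4.30]{BH} predicts the following.

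\begin{conjecture}
\label{conj:BH}
Every connected rooted graph $G$ has a search labelling such that
$\Hilb\A^-_{G,\min}=\Hilb\B^-_G$.
\end{conjecture}

For $t\geq1$, let $\Gamma_t$ be the graph obtained from five disjoint cliques,
each on $7t+1$ vertices, by adding $t$ edges between every two cliques so that
the $10t$ new edges have $20t$ distinct endpoints. This graph is simple. It is
also $4t$-connected, because separating the cliques requires the loss of at
least $4t$ new edges, and deleting a vertex destroys at most one of them.

\begin{theorem}
\label{th:counter}
Let $G=\Gamma_t$, with an arbitrary root. For every selector $s$, the graded
components of degree $7t-2$ satisfy
$$
\dim(\A^-_{G,s})^{7t-2}\ \leq\ \dim(\B^-_G)^{7t-2}-2 .
$$
In particular, Conjecture~\ref{conj:BH} is false.
\end{theorem}

\begin{theorem}
\label{th:strong}
Let $G=\Gamma_t$, where $t\geq2$, with an arbitrary root. Suppose that an ideal
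$\M\supseteq\I_G$ is generated by monomials whose degrees are among the numbers
$D_I-1$. Then $\Hilb R/\M\ne\Hilb\B^-_G$.
\end{theorem}

Some hypothesis on $\M$ is needed here, since any initial ideal of $\J_G^-$ has
the right Hilbert series.

\section{Subparking functions}
\label{sec:subparking}

In Sections~\ref{sec:subparking}--\ref{sec:proof-criterion} the graph $G$
carries a search labelling, and $\A_G^-=\A^-_{G,\min}$. Following~\cite{BH}, we
call $c$ a \emph{subparking function} if $x^c$ is nonzero in $\A_G^-$. Every
subparking function is a $G$-parking function.

Let us say that a nonempty set $I\subseteq[n]$ \emph{fires} at a vector $b$ if
$m_I$ divides $x^b$. The union of two sets that fire at $b$ also fires at $b$.
Let $F(b)$ be the largest such set, with $F(b)=\emptyset$ if there is none. The
set $F(b)$ can only grow when $b$ increases. We write $e_i$ for the coordinate
vectors, $e_S=\sum_{i\in S}e_i$, and $\min\emptyset=\infty$. Thus $c$ fails to
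be subparking exactly when, for some $i$, a set with minimum $i$ fires at
$c+e_i$.

A \emph{conflict} is a pair $(c,i)$ such that $c$ is a $G$-parking function,
some set with minimum $i$ fires at $c+e_i$, and nevertheless
$\min F(c+e_i)<i$.

\begin{theorem}
\label{th:sufficient}
If there are no conflicts, then $\Hilb\A_G^-=\Hilb\B_G^-$.
\end{theorem}

\begin{corollary}
\label{cor:chordal}
Conjecture~\ref{conj:BH} holds for every graph that becomes chordal after its
root is deleted. The edge multiplicities may be arbitrary.
\end{corollary}

Call $G$ a \emph{cone} if $a_{0i}\geq1$ for all $i\in[n]$. Every labelling of a
cone is a search labelling. An \emph{obstruction} is a triple $(C,Z,j)$, where
$C$ and $Z$ are disjoint nonempty connected subsets of $[n]$ with no edges
between them, $j\in[n]\setminus(C\cup Z)$, and
$$
\min C<\min Z<j,\qquad 0<a(j,C)<a(j,Z).
$$

\begin{theorem}
\label{th:cones}
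Let $G$ be a cone.

{\rm(1)} If there are no obstructions, then $\Hilb\A_G^-=\Hilb\B_G^-$.

{\rm(2)} Assume that $a_{ij}\ne1$ for all $i,j\in V$. If there is an
obstruction, then $\dim(\A_G^-)^d<\dim(\B_G^-)^d$ for some $d$.
\end{theorem}

As in~\cite{BH}, the positive statements concern Hilbert series. We do not claim
that the subparking monomials form a basis of $\B_G^-$. We also do not have a
necessary and sufficient condition that covers all graphs.

\section{Examples}
\label{sec:examples}

In all three examples $a_{0i}=2$ for every $i\in[n]$.

\begin{example}
Let $n=3$, $a_{12}=0$, $a_{13}=3$, and $a_{23}=2$. This graph has $1$, $11$,
$48$, and $84$ forests with $0$, $1$, $2$, and $3$ edges, so
$\dim\B_G^-=84-48+11-1=46$. There are no obstructions, and the ideal
$$
\I^-_{G,\min}=\langle x_1^4,\ x_2^3,\ x_3^6,\ x_1x_3^4,\ x_2x_3^5,\
x_1x_2^2x_3^2\rangle
$$
has $46$ standard monomials. These generators do not form a monotone family in
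the sense of~\cite{PS}, because the exponent of $x_2$ goes up when we pass from
$\{2,3\}$ to $\{1,2,3\}$.

If we exchange the labels $1$ and $2$, then $(\{1\},\{2\},3)$ is an obstruction.
The ideal becomes
$\langle x_1^3,\,x_2^4,\,x_3^6,\,x_1x_3^5,\,x_2x_3^4,\,x_1x_2^2x_3^2\rangle$,
which has only $44$ standard monomials.
\end{example}

\begin{example}
Let the non-root vertices induce $K_{3,3}$, with multiplicity $3$ on a perfect
matching and multiplicity $2$ on the other six edges. Fix any labelling, and take
the smaller endpoint of each matching edge. Two of these three vertices, say
$u<i$, lie in the same part. If $j$ is matched with $i$, then
$(\{u\},\{i\},j)$ is an obstruction. Thus Conjecture~\ref{conj:BH} already fails
for a graph on seven vertices.
\end{example}

\begin{example}
Let $H$ be a simple graph on the non-root vertices, and give each of its edges
multiplicity $2$. Suppose that $H$ has an induced copy of the graph on
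$\mathbb{Z}/9\mathbb{Z}$ in which $p$ is adjacent to $p\pm1$ and $p\pm3$. The
residue classes modulo $3$ are triangles, and the other edges form a $9$-cycle.
Hence, in any labelling, two of the three triangles have non-adjacent smallest
vertices $u<i$. Let $j$ be the unique neighbor of $u$ in the triangle of $i$,
and let $Z$ be the rest of that triangle. Then $(\{u\},Z,j)$ is an obstruction.

The proportion of graphs on $n$ vertices that contain a given induced subgraph
tends to $1$. So the conjecture fails for the doubled cone over almost every
graph.
\end{example}

\section{Decomposition by maximal subsets}
\label{sec:maximal}

The next lemma is the decomposition used in the proof
of~\cite[Proposition~10.1]{PS}, written for the ideal $\I_G$. In the language of
sandpiles, $F(b)$ is the set left unburnt by Dhar's algorithm~\cite{Dhar}. The
definition of a parking function makes sense for a disconnected rooted graph,
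but such a graph has none, because a component without the root always fires.

\begin{lemma}
\label{lem:PS}
We have $F(b)=J$ if and only if $b_v\geq d_J(v)$ for all $v\in J$ and the
restriction of $b$ to $[n]\setminus J$ is a $G[V\setminus J]$-parking function.
In particular, $V\setminus F(b)$ is connected.
\end{lemma}

\begin{proof}
Assume that the inequalities hold, and let $X\subseteq[n]\setminus J$ be
nonempty. Then $J\cup X$ fires in $G$ if and only if $X$ fires in
$G[V\setminus J]$.
\end{proof}

Let $c$ be a $G$-parking function. A set $S=\{i_1<\dots<i_k\}\subseteq[n]$ is
\emph{admissible} for $c$ if
$$
\min F(c+e_{i_r}+e_{i_{r+1}}+\cdots+e_{i_k})=i_r,\qquad r=1,\dots,k .
$$
The empty set is admissible, and an admissible set stays admissible when its
minimum is removed. Note also that $S\subseteq F(c+e_S)$. Define the
\emph{weight}
$$
\chi(c)=\sum_{S\text{ admissible for }c}(-1)^{|S|}.
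$$
The vectors $c+e_S$ are a form of the multiparking functions of Kosti\'c and
Yan~\cite{KY}, cf.~\cite{Des}. The following formula is close to their expansion
of the Tutte polynomial, with the terms collected according to $c$.

\begin{proposition}
\label{prop:weights}
We have $\Hilb\B_G^-=\sum_c\chi(c)\,q^{|c|}$, where the sum is over $G$-parking
functions.
\end{proposition}

\begin{proof}
Let $\pi=\{B_0,\dots,B_k\}$ be a partition of $V$ whose blocks have minima
$0=i_0<i_1<\dots<i_k$. Let $E(\pi)$ be the number of edges between different
blocks. Put $S=\{i_1,\dots,i_k\}$ and $J_r=B_r\cup\dots\cup B_k$, so that
$J_{k+1}=\emptyset$. We enumerate the non-negative vectors $c$ such that
\begin{equation}
F(c+e_{i_r}+\cdots+e_{i_k})=J_r,\qquad r=1,\dots,k+1 .
\label{eq:chain}
\end{equation}
Every pair consisting of a $G$-parking function and an admissible set occurs for
exactly one $\pi$. By Lemma~\ref{lem:PS}, condition~\eqref{eq:chain} is
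equivalent to the following two conditions:
\begin{enumerate}
\item[(i)] $(c+e_S)_v\geq d_{J_r}(v)$ for $v\in B_r$ and $r=1,\dots,k$;
\item[(ii)] $c$ restricts to a parking function of
$G_r=G[B_0\cup\dots\cup B_r]$ for $r=0,\dots,k$.
\end{enumerate}

Assume (i), and assume (ii) for $r-1$. A set $X$ that fires at $c$ in $G_r$ lies
in $B_r$, since otherwise $X\setminus B_r$ would fire in $G_{r-1}$. A nonempty
set $X\subseteq B_r$ fires in $G_r$ if and only if
$c_v\geq d_{J_r}(v)+a(v,B_r\setminus X)$ for all $v\in X$. Therefore (ii) holds
for $r$ if and only if $c_{i_r}=d_{J_r}(i_r)-1$ and the numbers
$c_v-d_{J_r}(v)$, $v\in B_r\setminus\{i_r\}$, form a parking function of
$G[B_r]$ with root $i_r$. Here $d_{J_r}(i_r)\geq1$, because $i_r=\min J_r$ has a
smaller neighbor.

Since the numbers $d_{J_r}(v)$, for $v\in B_r$ and $r\geq1$, add up to $E(\pi)$,
we obtain
$$
\sum_c\chi(c)\,q^{|c|}=\sum_\pi(-1)^{|\pi|-1}q^{E(\pi)-|\pi|+1}
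\prod_{B\in\pi}P_{G[B]}(q),
$$
where $\pi$ ranges over partitions into connected blocks.
By~\eqref{eq:central}, this equals
$$
q^{|E|-n}\sum_\pi(-1)^{|\pi|-1}\prod_{B\in\pi}T_{G[B]}(1,q^{-1}).
$$
Grouping the sets $A$ in~\eqref{eq:tutte} by their connected components shows
that the last sum is $T_G(0,q^{-1})$. Now apply~\eqref{eq:internal}.
\end{proof}

\section{Conflicts}
\label{sec:conflicts}

We need a relative version of conflicts. A triple $(c,S,i)$ is a
\emph{relative conflict} if $c$ is a $G$-parking function, $S$ is admissible for
$c$, $i<\min S$, some set with minimum $i$ fires at $c+e_S+e_i$, and
$\min F(c+e_S+e_i)<i$. For $S=\emptyset$ this is an ordinary conflict.

For an admissible set $S$, let
$$
\Act(c,S)=\{\,i<\min S\mid \min F(c+e_S+e_i)=i\,\}.
$$
These are the vertices $i<\min S$ for which $S\cup\{i\}$ is admissible.

\begin{lemma}
\label{lem:exchange}
Let $j\in\Act(c,S)$, $S'=S\cup\{j\}$, and $i<j$.

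{\rm(a)} If $i\in\Act(c,S)\setminus\Act(c,S')$, then $(c,S',i)$ is a relative
conflict.

{\rm(b)} If $i\in\Act(c,S')\setminus\Act(c,S)$, then $(c+e_i,S,j)$ is a relative
conflict, and $F(c+e_i+e_S)=F(c+e_S)$.
\end{lemma}

\begin{proof}
(a) The set $F(c+e_S+e_i)$ has minimum $i$ and fires at $c+e_{S'}+e_i$. So
$\min F(c+e_{S'}+e_i)\leq i$, and equality is excluded.

(b) The set $F(c+e_S+e_i)$ is contained in $F(c+e_{S'}+e_i)$, whose minimum is
$i$. Its own minimum is not $i$, so it does not contain $i$. For every
$T\subseteq S$ it follows that $i\notin F(c+e_i+e_T)$, and hence
$F(c+e_i+e_T)=F(c+e_T)$. Thus $c+e_i$ is a $G$-parking function for which $S$ is
admissible. Finally, the set $F(c+e_{S'})$ has minimum $j$ and fires at
$c+e_i+e_{S'}$, while $\min F(c+e_i+e_{S'})=i<j$.
\end{proof}

\begin{lemma}
\label{lem:transfer}
Let $(c,S,i)$ be a relative conflict, and let $J=F(c+e_S)$. Then there is a
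conflict $(c',i)$. If $a_{0v}\geq2$ for all $v\in[n]$, it can be chosen so that
$|c'|\leq|c|-|J|$.
\end{lemma}

\begin{proof}
Let $K=F(c+e_S+e_i)$, and let $I$ be a set with minimum $i$ that fires at
$c+e_S+e_i$. Since $\min J=\min S>i$, we may enlarge $I$ so that
$J\subset I\subset K$. Put $U=K\setminus J$.

Divide the connected components of $G[J]$ into three groups. Let $J_1$ be the
union of those adjacent to $V\setminus K$. Among the others, let $J_2$ be the
union of those adjacent to $I\setminus J$, and let $J_3$ be the union of the
rest. Define
$$
c'_v=\begin{cases}
c_v+a(v,J_1)&\text{if } v\in U,\\
a(v,U\setminus I)&\text{if } v\in J_2,\\
0&\text{otherwise,}
\end{cases}
\qquad
\begin{array}{l}
I'=(I\setminus J)\cup J_2,\\[2pt]
K'=U\cup J_2\cup J_3 .
\end{array}
$$
We have $d_{I'}(v)=d_I(v)+a(v,J_1)$ on $I\setminus J$, and $d_{I'}(v)=c'_v$ on
$J_2$. Likewise $d_{K'}(v)=d_K(v)+a(v,J_1)$ on $U$, and $d_{K'}(v)=0$ on
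$J_2\cup J_3$. As $S\subseteq J$, both $I'$ and $K'$ fire at $c'+e_i$. Moreover,
$\min I'=i$ and $\min K'=\min K<i$.

It remains to see that $c'$ is a $G$-parking function. Suppose that $X$ fires at
$c'$. By Lemma~\ref{lem:PS} and the choice of $J_1$, the set $V\setminus K'$ is
connected. It contains the root, and $c'$ vanishes on its other vertices. Hence
$X\subseteq K'$. For $v\in X\cap U$ we have
$$
c_v\geq d_X(v)-a(v,J_1)\geq a(v,V\setminus(J\cup X)).
$$
Since $c$ restricts to a $G[V\setminus J]$-parking function, this forces
$X\cap U=\emptyset$. So $X$ meets a component $C$ of $G[J_2\cup J_3]$. For
$v\in X\cap C$,
$$
a(v,U)\geq c'_v\geq d_X(v)=a(v,U)+a(v,C\setminus X).
$$
It follows that $C\subseteq X$ and that $c'_v=a(v,U)$ throughout $C$. If
$C\subseteq J_2$, this fails at a vertex adjacent to $I\setminus J$. If
$C\subseteq J_3$, it fails at a vertex adjacent to $U$, and such a vertex exists
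because $G$ is connected. Thus $(c',i)$ is a conflict.

If all $a_{0v}\geq2$, then $J_1=J$ and
$$
\sum_{v\in J}c_v\geq D_J-|S|\geq\sum_{v\in U}a(v,J)+2|J|-|S|
\geq\sum_{v\in U}a(v,J)+|J| .
$$
This gives $|c'|\leq|c|-|J|$.
\end{proof}

\begin{lemma}
\label{lem:shape}
Let $(c,i)$ be a conflict, let $I$ be a set with minimum $i$ that fires at
$c+e_i$, and let $K=F(c+e_i)$. Then $K$ is connected, and $i$ has no neighbors
in $K\setminus I$.
\end{lemma}

\begin{proof}
A component of $G[K]$ that does not contain $i$ would fire at $c$. Since $K$
itself does not fire at $c$, we have $d_I(i)\leq c_i+1\leq d_K(i)$. Hence
$a(i,K\setminus I)=d_I(i)-d_K(i)=0$.
\end{proof}

\begin{proposition}
\label{prop:obstruction}
A cone has a conflict if and only if it has an obstruction.
\end{proposition}

\begin{proof}
Let $c$, $i$, $I$, $K$ be as in Lemma~\ref{lem:shape}. Let $L$ be the union of
the components of $G[K\setminus I]$ that contain a vertex smaller than $i$. This
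set is nonempty. Consider the subgraph induced on the vertices of $K\setminus L$
that have no neighbor in $L$, and let $Z$ be its component containing $i$. Then
$\min Z=i$.

The set $K\setminus Z$ does not fire at $c$, so $c_j<d_K(j)+a(j,Z)$ for some
$j\in K\setminus Z$. As $c_j\geq d_K(j)$, the vertex $j$ is adjacent to $Z$. By
the definition of $Z$, it lies outside $L$ and is adjacent to some component $C$
of $G[L]$. Therefore $j\in I$, so $j>i$, and
$$
d_K(j)+a(j,C)\leq d_I(j)\leq c_j<d_K(j)+a(j,Z).
$$
Thus $(C,Z,j)$ is an obstruction.

Conversely, given an obstruction, put $i=\min Z$, $I=Z\cup\{j\}$, and
$K=I\cup C$. Define $c$ by $x^c=\lcm(m_I,m_K)/x_i$. Both $I$ and $K$ fire at
$c+e_i$, and $\min K<\min I=i$. Suppose that $X$ fires at $c$. Since $G$ is a
cone, $X\subseteq K$. For $v\in Z\cup C$ we have $c_v\leq d_K(v)$, with strict
inequality at $i$. Hence $i\notin X$, and a vertex of $Z\cup C$ can lie in $X$
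only together with all its neighbors in $K$. This gives $X\cap Z=\emptyset$.
Next, $j\notin X$, because $c_j=d_K(j)+a(j,C)<d_K(j)+a(j,Z)$. Finally
$X\cap C=\emptyset$, because $C$ is connected and adjacent to $j$. So no set
fires at $c$, and $(c,i)$ is a conflict.
\end{proof}

\section{Proof of Theorems~\ref{th:sufficient} and~\ref{th:cones}}
\label{sec:proof-criterion}

\begin{proof}[Proof of Theorem~\ref{th:sufficient}]
By Lemma~\ref{lem:transfer}, there are no relative conflicts. So
Lemma~\ref{lem:exchange} gives
\begin{equation}
\Act(c,S\cup\{j\})=\{\,i\in\Act(c,S)\mid i<j\,\}
\qquad\text{for all } j\in\Act(c,S).
\label{eq:boolean}
\end{equation}
It follows that the admissible sets for $c$ are precisely the subsets of
$\Act(c,\emptyset)$. Hence $\chi(c)=1$ if $\Act(c,\emptyset)$ is empty, and
$\chi(c)=0$ otherwise. In the absence of conflicts, $\Act(c,\emptyset)$ is empty
exactly when $c$ is subparking. The theorem now follows from
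Proposition~\ref{prop:weights}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chordal}]
A chordal graph with at least two vertices has at least two simplicial
vertices~\cite{Dirac}, and deleting a simplicial vertex preserves connectedness.
In each component of $G[\{1,\dots,n\}]$, delete simplicial vertices one at a
time, keeping a neighbor of the root to the end. Label the vertices in the
reverse order. We get a search labelling in which the smaller non-root neighbors
of each vertex form a clique.

Suppose that there is a conflict, and use the notation of Lemma~\ref{lem:shape}.
On a shortest path in $G[K]$ from $i$ to $\min K$, no interior vertex exceeds
both its neighbors. Since $\min K<i$, the first step must lead to a vertex
smaller than $i$. This vertex lies in $K\setminus I$, contrary to the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cones}]
Part (1) follows from Theorem~\ref{th:sufficient} and
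Proposition~\ref{prop:obstruction}. In part (2) we have $a_{0v}\geq2$ for all
$v$, and conflicts exist. Let $d$ be the smallest value of $|c|$ over all
conflicts $(c,i)$. A subparking function has no nonempty admissible sets, so its
weight is $1$. By Proposition~\ref{prop:weights}, it is enough to prove two
claims.

\smallskip
\emph{Claim 1. Every $G$-parking function $c$ of degree $d$ has
$\chi(c)\geq0$.}

First suppose that $c_j=D_{\{j\}}-1$ for some $j$. For any vector $b$ with
$b_j=c_j$, we have $F(b+e_j)=F(b)\cup\{j\}$. Indeed, $X=F(b+e_j)$ contains $j$.
If $j$ has a neighbor in $X$, then $X$ fires at $b$. Otherwise
$X\setminus\{j\}$ is empty or fires at $b$. Consequently, a set $S\not\ni j$ is
admissible if and only if $S\cup\{j\}$ is, and $\chi(c)=0$.

Now suppose that there is no such $j$. Then $|F(c+e_S)|\geq2$ for every nonempty
admissible set $S$, because $F(c+e_{\max S})$ is not a singleton. By
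Lemma~\ref{lem:transfer}, a relative conflict as in
Lemma~\ref{lem:exchange}(a), or as in Lemma~\ref{lem:exchange}(b) with
$S\ne\emptyset$, would give a conflict of degree at most $(d+1)-2<d$.
Therefore~\eqref{eq:boolean} holds for $S\ne\emptyset$, and its inclusion
$\supseteq$ holds for $S=\emptyset$. Grouping the nonempty admissible sets by
their maxima, we get
$$
\chi(c)=1-\#\{\,j\in\Act(c,\emptyset)\mid\Act(c,\{j\})=\emptyset\,\}.
$$
Only the smallest element of $\Act(c,\emptyset)$ can be counted here. So
$\chi(c)\geq0$.

\smallskip
\emph{Claim 2. If $(c,i)$ is a conflict with $|c|=d$, then $c$ is not subparking
and $\chi(c)=1$.}

The first assertion is part of the definition of a conflict. Take $I$ and $K$ as
in Lemma~\ref{lem:shape}. The monomial $\lcm(m_I,m_K)/x_i$ divides $x^c$, and its
exponent vector also forms a conflict with $i$. By the choice of $d$, this
monomial equals $x^c$.

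Suppose that $j\in\Act(c,\emptyset)$, and let $J=F(c+e_j)$. Then $j\ne i$ and
$c_j=d_J(j)-1$. Every $v\in J$ has $c_v\geq a_{0v}-1>0$, so $J\subseteq K$. If
$j\in K\setminus I$, then $c_j=d_K(j)$ and thus $a(j,K\setminus J)=1$. This is
impossible, since no edge has multiplicity $1$. Hence $j\in I$ and $j>i$. But
then $(c,\{j\},i)$ is a relative conflict, and Lemma~\ref{lem:transfer} produces
a conflict of degree less than $d$. We conclude that
$\Act(c,\emptyset)=\emptyset$, so $\chi(c)=1$.
\end{proof}

\section{Proof of Theorems~\ref{th:counter} and~\ref{th:strong}}
\label{sec:proof-counter}

Let $G=\Gamma_t$, and number its cliques $Q_0,\dots,Q_4$ so that the root lies
in $Q_0$. If a set $I$ splits one of the cliques, then $D_I\geq7t$. So in
degrees at most $7t-2$ only fifteen sets matter, namely
$$
I(X)=\bigcup_{p\in X}Q_p,\qquad\emptyset\ne X\subseteq\{1,2,3,4\}.
$$
Write $m_X$ for $m_{I(X)}$. These monomials are square-free. Five of them have
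degree $4t$, and ten have degree $6t$. They generate the graphic oriented
matroid ideal, in the sense of~\cite{MS}, of the graph $tK_5$, that is, of $K_5$
with all edges of multiplicity $t$.

\begin{lemma}
\label{lem:ten}
Modulo $q^{7t-1}$,
$$
(1-q)^n\,\Hilb\B_G^-\ \equiv\ 1-5q^{4t-1}-10q^{6t-1}+10q^{7t-2}.
$$
\end{lemma}

\begin{proof}
The fifteen relevant generators of $\J_G^-$ are the generators of $\J^-_{tK_5}$,
written in the four independent linear forms $\sum_{i\in Q_p}x_i$. So the
left-hand side is congruent to $(1-q)^4\,\Hilb\B^-_{tK_5}$. Put $z=1-q^{-1}$.
By~\eqref{eq:tutte} and~\eqref{eq:internal}, the latter polynomial equals
$$
\sum_Aq^{10t-|A|}(1-q)^{|A|}z^{\kappa(A)-1}
=\sum_\pi q^{E(\pi)}(z-1)(z-2)\cdots(z-|\pi|+1).
$$
Here $A$ ranges over the edge sets of $tK_5$, $\pi$ ranges over the partitions
of its five vertices, and $E(\pi)$ is the number of edges between different
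blocks. This is the usual coloring identity for the Potts model. For a positive
integer $z$, each side multiplied by $z$ counts $z$-colorings by the number of
bichromatic edges, so the identity holds for all $z$.

The lowest term in the summand of $\pi$ is $(-1)^{|\pi|-1}q^{E(\pi)-|\pi|+1}$,
and it is the only term when $|\pi|\leq2$. The partitions with at most two
blocks give $1-5q^{4t-1}-10q^{6t-1}$. Each of the ten partitions of type
$(3,1,1)$ has lowest term $q^{7t-2}$. For the remaining types $(2,2,1)$,
$(2,1,1,1)$, and $(1,1,1,1,1)$, the lowest exponents are $8t-2$, $9t-3$, and
$10t-4$. All three are at least $7t-1$.
\end{proof}

Call a pair $\{X,Y\}$ \emph{close} if, in a suitable order, $X\subset Y$ and
$(|X|,|Y|)$ is one of $(1,2)$, $(1,4)$, $(3,4)$. The two sizes in a close pair
have opposite parity, so no three sets are pairwise close.

\begin{lemma}
\label{lem:lcm}
Let $X\ne Y$. The degree of $\lcm(m_X,m_Y)$ is $7t$ if the pair is close, and at
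least $8t$ otherwise.
\end{lemma}

\begin{proof}
Let $\alpha=|X\cap Y|$, $\beta=|X\setminus Y|$, $\gamma=|Y\setminus X|$, and
$\delta=5-|X\cup Y|\geq1$. The monomial $m_X$ contains $t$ variables for each
ordered pair $(p,p')$ with $p\in X$ and $p'\in\{0,\dots,4\}\setminus X$, and
different pairs give different variables. So the degree in question is
$t(\sigma+\beta\gamma)$, where $\sigma$ is the second elementary symmetric
function of $\alpha,\beta,\gamma,\delta$. These four numbers add up to $5$, and
at least three of them are positive. Hence $\sigma\geq7$, with equality exactly
when the positive ones are $1,1,3$. Finally, $\beta\gamma=0$ exactly when one of
the sets contains the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Let $y_X$ be the variable selected for $I(X)$, and let $f_X=m_X/y_X$. By
inclusion-exclusion, modulo $q^{7t-1}$,
$$
(1-q)^n\,\Hilb\A^-_{G,s}\ \equiv\
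\sum_{\mathcal X}(-1)^{|\mathcal X|}q^{\deg\lcm(f_X\,\mid\,X\in\mathcal X)},
$$
where $\mathcal X$ ranges over all collections of the fifteen sets. Passing from
$\lcm(m_X,m_Y)$ to $\lcm(f_X,f_Y)$ lowers the degree by at most $2$. It lowers
the degree by exactly $2$ if and only if
\begin{equation}
y_X\nmid m_Y\qquad\text{and}\qquad y_Y\nmid m_X .
\label{eq:drop}
\end{equation}
By Lemma~\ref{lem:lcm}, a collection containing a pair that is not close
contributes in degree at least $8t-2\geq7t-1$. This covers all collections of
three or more sets. Therefore
$$
(1-q)^n\,\Hilb\A^-_{G,s}\ \equiv\ 1-5q^{4t-1}-10q^{6t-1}+Nq^{7t-2},
$$
where $N$ is the number of close pairs satisfying~\eqref{eq:drop}.

Let $X=\{p\}$ and $Y=\{p,p'\}$. The condition $y_X\nmid m_Y$ says that the vertex
selected for $Q_p$ is joined to $Q_{p'}$. For each $p$ there is at most one such
$p'$. So at most four pairs of this kind are counted in $N$.

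In all other close pairs, $Y=\{1,2,3,4\}$. If the vertex selected for $I(Y)$
lies in $Q_p$, then $y_Y\nmid m_X$ says that $p\notin X$. This leaves three sets
$X$ of size $1$ and one of size $3$.

Thus $N\leq8$. By Lemma~\ref{lem:ten}, the series
$\Hilb\B_G^--\Hilb\A^-_{G,s}$ begins with the term $(10-N)\,q^{7t-2}$, and
$10-N\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strong}]
Suppose that the Hilbert series are equal. In degrees at most $7t-2$, the
minimal generators of $\M$ can only have degree $4t-1$ or $6t-1$. Since
$t\geq2$, Lemma~\ref{lem:lcm} shows that, for $X\ne Y$, the degree of
$\lcm(m_X,m_Y)$ exceeds that of $m_Y$ by at least $2$. So no monomial obtained by
removing one variable from $m_X$ divides $m_Y$.

By Lemma~\ref{lem:ten}, the ideal $\M$ has exactly five generators of degree
$4t-1$. Each of the five monomials $m_X$ of degree $4t$ is divisible by one of
them. Hence these generators have the form $m_X/y_X$, one for each such $X$.
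Their pairwise least common multiples have degree at least $7t-2>6t-1$. Using
Lemma~\ref{lem:ten} again, we see that $\M$ has exactly ten minimal generators
of degree $6t-1$. Each of the ten monomials $m_X$ of degree $6t\leq7t-2$ must be
divisible by one of these. So they too have the form $m_X/y_X$, one for each
such $X$.

Thus $\M$ agrees with $\I^-_{G,s}$, for some selector $s$, in all degrees up to
$7t-2$. This contradicts Theorem~\ref{th:counter}.
\end{proof}

\end{document}
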